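# A short proof of the Bourgain–Rudnick width theorem, with exponent 1/2

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bourgain and Rudnick proved that a regular arc in the nodal set of an eigenfunction of frequency $\lambda$ on the flat two-torus has width $O_\varepsilon(\lambda^{-1/3+\varepsilon})$. We give a short elementary proof, which yields the stronger bound $O_\varepsilon(\lambda^{-1/2+\varepsilon})$. It uses no oscillatory integral estimates and no information on the spacing of lattice points. The only result quoted is the divisor bound.

## 1. Introduction

An eigenfunction of frequency $\lambda>0$ on $\mathbb T^2=\mathbb R^2/\mathbb Z^2$ is a nonzero function
$$
\varphi(p)=\sum_{\xi\in\mathbb Z^2,\ |\xi|=\lambda}a_\xi\, e^{2\pi i\,\xi\cdot p}.
$$
Following [1], call an arc $C$ *regular* if it has a $C^2$ arc-length parametrization $\gamma:[0,\ell]\to C$ with $0<\ell<1$ such that, for some $\kappa>0$,
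$$
\kappa<|\gamma''|<2\kappa,\qquad 2\kappa\ell<1 .
$$
Its *width* $w(C)$ is the least distance between two parallel supporting lines. We always lift arcs and functions from the torus to the plane.

### Known results

The main theorem of Bourgain and Rudnick [1, Theorem 1] states that every regular arc in the nodal set $\{\varphi=0\}$ satisfies
$$
w(C)<c_\varepsilon\lambda^{-1/3+\varepsilon}\qquad\text{for every }\varepsilon>0. \tag{1}
$$
They reached the exponent $1/2$ only outside an exceptional set: for large $\lambda$, disjoint regular nodal arcs of width greater than $\lambda^{-1/2+\varepsilon}$ have total length less than $\lambda^{1-\eta}$, with $\eta=\eta(\varepsilon)>0$ [1, Theorem 2]. They conjectured that the exponent $1$ is admissible. They proved this for almost all eigenvalues, and also for a positive proportion of the nodal set [1, Theorem 3].

I know of no other proof of (1) and no later improvement. The related results in [2, 3, 4] concern a curve or measure that stays fixed as $\lambda\to\infty$, whereas the arc in (1) may depend on $\varphi$.

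### What is new

We prove a bound for arbitrary sums of plane waves of one wavelength. It depends polynomially on the number of waves, however close together their frequencies are.

**Theorem.** *Let $\xi_1,\dots,\xi_N\in\mathbb R^2$ be distinct vectors of length $\lambda>0$, and let $\varphi(p)=\sum_j a_je^{2\pi i\,\xi_j\cdot p}$, with $a_j\in\mathbb C$ not all zero. If $\varphi$ vanishes on a regular arc $C$ of length $\ell$, then*
$$
w(C)\le 64\,N^5\sqrt{\ell/\lambda}.
$$

On the torus, $N$ is at most the number of representations of $\lambda^2$ as a sum of two squares. This number is $O_\varepsilon(\lambda^\varepsilon)$ for every $\varepsilon>0$, by the divisor bound [7, Theorems 278 and 315]. Since $\ell<1$, we obtain the following.

**Corollary.** *For every $\varepsilon>0$ there is $c_\varepsilon$ such that every regular arc $C$ in the nodal set of any eigenfunction of frequency $\lambda$ on $\mathbb T^2$ satisfies*
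$$
w(C)<c_\varepsilon\lambda^{-1/2+\varepsilon}.
$$

This implies (1). It also implies [1, Theorem 2], because the exceptional set there is empty for large $\lambda$. We make no claim about the exponent $1$.

The idea of the proof is to translate $\varphi$ along a nodal arc. The translates solve a triangular system of differential equations with purely imaginary diagonal, so they grow at most polynomially. But they all vanish at the origin, and this forces a suitable weighted norm to grow exponentially. Hence the arc is short.

## 2. Nearly horizontal nodal curves are short

A sum of plane waves can vanish on the whole $x$-axis when two of its frequencies are mirror images in that axis. The next proposition shows that if no two frequencies are close to being mirror images, then there is no long, nearly horizontal nodal curve.

**Proposition.** *Let $0<\sigma\le1$, and let $\zeta_j=\alpha_j+i\beta_j$, $1\le j\le N$, be distinct points of the unit circle with*
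$$
|\zeta_j-\overline{\zeta_k}|\ge\sigma\qquad(j\ne k). \tag{2}
$$
*Let $V$ be the complex span of the functions $e_j(x,y)=e^{i(\alpha_jx+\beta_jy)}$. Suppose that a nonzero $u\in V$ vanishes along a $C^1$ curve $\gamma:[0,L]\to\mathbb R^2$ with*
$$
\gamma'(t)=(\cos\theta(t),\sin\theta(t)),\qquad |\theta(t)|\le\frac{\sigma}{12N}.
$$
*Then $L\le 2^{10}N^3/\sigma^2$.*

**Proof.** Put $\delta=\sigma^2/(16N)$.

*Step 1: the matrix of $\partial_x$.* By (2), the numbers $\alpha_j$ are distinct. The functions $e^{i\alpha_jx}$ are therefore linearly independent on $x>0$, and
$$
\langle f,g\rangle=\delta\int_0^\infty f(x,0)\,\overline{g(x,0)}\,e^{-\delta x}\,dx
$$
is an inner product on $V$. Integration by parts gives
$$
\langle\partial_xf,g\rangle+\langle f,\partial_xg\rangle=\delta\langle f,g\rangle-\delta f(0,0)\,\overline{g(0,0)}. \tag{3}
$$

Apply Gram–Schmidt to $e_1,\dots,e_N$ to obtain an orthonormal basis $f_1,\dots,f_N$. Let $A$ and $B$ be the matrices of $\partial_x$ and $\partial_y$ in this basis, so that $A_{jk}=\langle\partial_xf_k,f_j\rangle$. Since the $e_j$ are eigenvectors of both operators, $A$ and $B$ are upper triangular, with
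$$
A_{jj}=i\alpha_j,\qquad B_{jj}=i\beta_j .
$$
Taking $f=g=f_j$ in (3) gives $|f_j(0,0)|=1$. Taking $f=f_k$ and $g=f_j$ then gives
$$
|A_{jk}|=\delta\qquad(j<k). \tag{4}
$$

*Step 2: the matrix of $\partial_y$.* We claim that
$$
|B_{jk}|\le 3\delta/\sigma\qquad(j<k). \tag{5}
$$
Since $\partial_x^2+\partial_y^2=-1$ on $V$, we have $(A+iB)(A-iB)=-I$. The two factors have diagonal entries $i\zeta_j$ and $i\overline{\zeta_j}$ respectively. For $j<k$, the $(j,k)$ entry of this identity is therefore
$$
(\zeta_j-\overline{\zeta_k})B_{jk}+i(\zeta_j+\overline{\zeta_k})A_{jk}+\sum_{j<m<k}(A_{jm}+iB_{jm})(A_{mk}-iB_{mk})=0 .
$$
We argue by induction on $k-j$, the sum being empty when $k-j=1$. By (4) and the induction hypothesis, each factor in the sum has modulus at most $4\delta/\sigma$. Hence (2) gives
$$
\sigma|B_{jk}|\le2\delta+N(4\delta/\sigma)^2=3\delta,
$$
which proves (5).

*Step 3: exponential growth.* The translate $u_t(p)=u(p+\gamma(t))$ is a nonzero element of $V$. Let $v(t)\in\mathbb C^N$ be its coordinate vector in the basis $(f_j)$, and scale $u$ so that $|v(0)|=1$. By the chain rule,
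$$
v'=(A\cos\theta+B\sin\theta)\,v. \tag{6}
$$
Since $u_t(0,0)=u(\gamma(t))=0$, identity (3) with $f=g=u_t$ says that
$$
v^*(A+A^*)v=\delta|v|^2 .
$$
The matrix $B+B^*$ has zero diagonal, so by (5) its operator norm is at most $3N\delta/\sigma$. As $\cos\theta\ge3/4$ and $|\sin\theta|\le\sigma/(12N)$, it follows that
$$
\frac{d}{dt}|v|^2\ge\Big(\frac{3\delta}{4}-\frac{\sigma}{12N}\cdot\frac{3N\delta}{\sigma}\Big)|v|^2=\frac\delta2\,|v|^2 .
$$
Writing $s=\delta L$, we get
$$
|v(L)|^2\ge e^{s/2}. \tag{7}
$$

*Step 4: polynomial growth.* The matrix in (6) is upper triangular with purely imaginary diagonal. By (4) and (5), its other entries have modulus at most $2\delta$. Solving the $j$-th equation with its integrating factor, which has modulus one, gives
$$
\max_{[0,L]}|v_j|\le1+2s\sum_{k>j}\max_{[0,L]}|v_k| .
$$
By downward induction on $j$ and the geometric sum formula, $\max|v_j|\le(1+2s)^{N-j}$. Together with (7), this yields
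$$
e^{s/2}\le N(1+2s)^{2N}.
$$
Take logarithms and use $\log(1+z)\le\sqrt z$ for $z\ge0$. If $s\ge1$, then
$$
s/2\le N+2N\sqrt{2s}\le4N\sqrt s .
$$
So $s\le64N^2$ in all cases, and $L=s/\delta\le2^{10}N^3/\sigma^2$. ∎

## 3. Proof of the Theorem

Let $\gamma:[0,\ell]\to C$ be the arc-length parametrization, and write $\gamma'=(\cos\theta,\sin\theta)$. Then $\kappa<|\theta'|<2\kappa$. So $\theta$ is monotone, and its range $J$ is an interval of length between $\kappa\ell$ and $1$.

Write $\xi_j=\lambda(\cos\psi_j,\sin\psi_j)$, and call the numbers
$$
\tfrac12(\psi_j+\psi_k)+\pi n\qquad(j<k,\ n\in\mathbb Z)
$$
*mirror angles*. Fewer than $N^2$ of them lie in $J$. If we cut $J$ into $N^2$ equal intervals, then one of these has no mirror angle in its interior. Rotate the plane so that the midpoint of this interval becomes $0$; this shifts $\theta$, the $\psi_j$ and the mirror angles by the same amount. With
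$$
\sigma=\frac{\kappa\ell}{2N^2}<1,
$$
the interval $(-\sigma,\sigma)$ now lies in $J$ and contains no mirror angle. Hence the points $\zeta_j=e^{i\psi_j}$ satisfy (2):
$$
|\zeta_j-\overline{\zeta_k}|=2\Big|\sin\frac{\psi_j+\psi_k}{2}\Big|\ge2\sin\sigma\ge\sigma\qquad(j\ne k).
$$

The subarc on which $|\theta|\le\sigma/(12N)$ turns through the angle $\sigma/(6N)$. Its length is therefore at least $\sigma/(12N\kappa)=\ell/(24N^3)$. Dilate this subarc by the factor $2\pi\lambda$, and apply the Proposition to $u(p)=\varphi\big(p/(2\pi\lambda)\big)$. We obtain
$$
\frac{2\pi\lambda\ell}{24N^3}\le\frac{2^{10}N^3}{\sigma^2}=\frac{2^{12}N^7}{\kappa^2\ell^2},
\qquad\text{so that}\qquad
\kappa^2\ell^3\le\frac{2^{14}N^{10}}{\lambda}.
$$

Finally, since $|\gamma''|<2\kappa$, Taylor's formula shows that $C$ lies within distance $\kappa\ell^2/4$ of its tangent line at $\gamma(\ell/2)$. Therefore
$$
w(C)\le\tfrac12\kappa\ell^2=\tfrac12\sqrt{\kappa^2\ell^3\cdot\ell}\le64\,N^5\sqrt{\ell/\lambda}. \qquad ∎
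$$

## 4. Comparison and credits

The proof of (1) in [1, §§2–4] estimates individual Fourier coefficients by oscillatory integrals along the arc, with specially constructed weights. Nearby frequencies obstruct this approach. They are handled there by Jarník's bound for three lattice points on a circle and a further bound for four points. The resulting inequality between coefficients is applied three times, around two different frequencies, and the proof ends with a case analysis.

The Proposition replaces all of these steps. Nearby frequencies need no separate treatment, because the bounds (4) and (5) do not involve the distances $|\zeta_j-\zeta_k|$.

Two ingredients come from earlier work, and both are proved above.

- Passing to a subarc whose tangent avoids the mirror angles, which are the directions perpendicular to the chords $\xi_j-\xi_k$, is also the first step in [1, §4.1].
- The basis in Step 1 is the Müntz–Legendre system after a change of variable. The triangular form of differentiation in this basis is known from Markov-type inequalities. See Borwein, Erdélyi and Zhang [5], and Erdélyi [6, §10], who extends an inequality of Lubinsky for the weight $e^{-x}$.

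The new ingredients are the use of the Helmholtz equation to control $\partial_y$ in the same basis (Step 2), and the comparison of growth rates along a nodal curve (Steps 3 and 4).
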